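# Convergence of Wick-type star products characterizes coadjoint orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a coadjoint orbit of a compact semisimple Lie group, the star product of Wick type converges on the polynomials. We prove a converse for compact prequantized Kähler manifolds: if Berezin's covariant symbols generate a finitely generated algebra on which the product converges, then the manifold is a coadjoint orbit. We show that such a manifold is Fano with nef tangent bundle, and that its Killing fields span its holomorphic vector fields. The classification then follows from the Campana–Peternell conjecture, for which we rely on a recent preprint of Jiang and Li in dimensions above five.

## 1 Introduction

A formal star product becomes a strict quantization only after one has found an algebra of functions on which it converges. One method starts from a finitely generated algebra of polynomials, proves convergence there, and then completes in a locally convex topology [24]. For coadjoint orbits of compact semisimple Lie groups, the first step goes back to Cahen–Gutt–Rawnsley [6], Karabegov [16] and Alekseev–Lachowska [1]. Esposito, Schmitt and Waldmann [9] showed that the last two constructions agree and completed the algebra of the 2-sphere. Schmitt [22] then completed the algebras of all semisimple orbits.

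As is pointed out in [9], the method rests on examples, and one would like a general theory. For products of Wick type there is a natural candidate. Every Kähler manifold has a standard formal product of Wick type [15]. Every compact prequantized Kähler manifold also has a distinguished dense algebra $\mathcal A$, generated by the covariant symbols of operators on the spaces $H^0(M,L^k)$. On an integral coadjoint orbit, $\mathcal A$ is the polynomial algebra. We determine the manifolds for which this candidate works.

**Main Theorem I.** *Let $(M,\omega)$ be a compact connected Kähler manifold with a very ample prequantum line bundle, and let $\mathcal A$ be the algebra generated by the covariant symbols. The following are equivalent.*

*i.) As a Kähler manifold, $(M,\omega)$ is a coadjoint orbit of a compact connected semisimple Lie group.*

*ii.) The algebra $\mathcal A$ is finitely generated, and the standard Wick product $(f\star g)(x)$ has positive radius of convergence for all $f,g\in\mathcal A$ and $x\in M$.*

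*iii.) The algebra $\mathcal A$ is finitely generated and closed under the Poisson bracket.*

*iv.) There is a star product $\sum_r z^rC_r$ of Wick type, with arbitrary Karabegov form, such that for all $f\in C^\infty(M)$ and $g\in\mathcal A$ the series $\sum_r\hbar^rC_r(f,g)$ converges uniformly for some $\hbar\neq0$, which may depend on $f$ and $g$.*

Very ampleness can be achieved by rescaling $\omega$. We assume no symmetry, no analyticity of the metric, and no relation between $[\omega]$ and $c_1(M)$. The main work is the following theorem.

**Main Theorem II.** *Each of the conditions ii.), iii.), iv.) implies that $M$ is a rational Fano manifold with nef tangent bundle, and that every holomorphic vector field on $M$ is a complex linear combination of Killing fields.*

Main Theorem I follows from this and the Campana–Peternell conjecture, which says that Fano manifolds with nef tangent bundle are homogeneous. The conjecture has a published proof up to dimension five, see [14]. In general it is Corollary 37.2 of the preprint [13], which we quote without having checked its proof. Main Theorem II does not use it.

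Finite generation of $\mathcal A$ turns out to mean that the quantization is *regular* in the sense of [6]. It is an open question whether compact regular quantizations are homogeneous, see [2] for background. We settle it for those whose product converges, but not in general. We also leave open whether finite generation can be dropped from ii.).

Several ideas come from earlier work. Functions that act by differential operators were studied by Chan–Leung–Li [7], and their relation to twisted cotangent bundles goes back to Shimura's nearly holomorphic functions. The link between affineness of these bundles and nefness of the tangent bundle was proposed by Greb–Wong [11] and Höring–Peternell [12]. The reduction modulo $p$ in Proposition 4.4 adapts an argument of Shang Li [21] for $D$-affine varieties.

Section 2 fixes the setting and states the quoted results. In Section 3 we show that each convergence hypothesis identifies the complexification of $M$ with a twisted cotangent bundle. In Section 4 we use this to construct global differential operators and deduce that the tangent bundle is nef. Section 5 treats the metric and completes the proofs.

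**Notation.** Functions are complex valued, $z$ is the formal parameter, and $n=\dim_{\mathbb C}M\geq1$. We write $\overline M$ for the conjugate manifold and $\mathcal O(V)$ for the regular functions on a variety $V$. The Liouville measure $\mu$ has total mass one. Repeated coordinate indices are summed. The *identity principle* says that a holomorphic function on a connected manifold is determined by its values on a totally real submanifold of maximal dimension.

## 2 Preliminaries

### 2.1 Star products and covariant symbols

Let $(L,h)$ be the prequantum bundle. A local holomorphic frame $e$ gives a potential $\Phi=-\log h(e,e)$, and we normalize $\omega=\mathrm i\,\partial\bar\partial\Phi=\mathrm i\,g_{i\bar j}\,dx_i\wedge d\bar x_j$.

A star product $f\star g=\sum_rz^rC_r(f,g)$ is of *Wick type* if the $C_r$ differentiate $f$ only in holomorphic and $g$ only in antiholomorphic directions. We scale $z$ so that $C_1(f,g)=g^{i\bar j}\partial_if\,\partial_{\bar j}g$. The *standard* product is the one with Karabegov form $\omega$.

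Let $s_1,\dots,s_{d_k}$ be an orthonormal basis of $H_k=H^0(M,L^k)$. In local frames put
$$B_k(x,y)=\sum_as_a(x)\overline{s_a(y)},\qquad \varepsilon_k(x)=B_k(x,x)e^{-k\Phi(x)} .$$
The kernel $B_k$ is a holomorphic section over $M\times\overline M$. The Tian–Catlin–Zelditch expansion [25] gives
$$d\log\varepsilon_k\to0\quad\text{uniformly as }k\to\infty. \tag{2.1}$$
The quantization is *regular* if all $\varepsilon_k$ are constant.

The space $\mathcal A_k$ of covariant symbols of level $k$ is spanned by the restrictions to the diagonal of the functions
$$\Pi^{(k)}_{ab}(x,y)=\frac{s_a(x)\overline{s_b(y)}}{B_k(x,y)} .$$
The algebra $\mathcal A$ is generated by all $\mathcal A_k$ with $k\geq1$, under the pointwise product. Since $L^k$ is very ample, the matrix $\Pi^{(k)}$ is a closed embedding of
$$U_k=\{B_k\neq0\}\subseteq M\times\overline M$$
into the variety of idempotents of rank one. Thus $U_k$ is affine, and restriction to the diagonal identifies $\mathcal O(U_k)$ with the algebra generated by $\mathcal A_k$.

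### 2.2 The twisted cotangent bundle

Let $\pi\colon Z\to M$ be the algebraic affine bundle with local coordinates $(x,p)$, glued so that the one-form $\theta=p_i\,dx_i$ becomes $\theta-d\log t$ when $e$ is replaced by $te$. The form $d\theta$ is a global symplectic form on $Z$.

The formula $p_i=\partial_i\Phi$ defines a smooth section $j\colon M\to Z$. Since $(g_{i\bar j})$ is invertible, $j(M)$ is totally real of maximal dimension.

### 2.3 Quoted results

The first part of the following theorem is a consequence of the Main Theorem of [8]. The second part is [13, Corollary 37.2].

**Theorem 2.1.** *Let $M$ be a simply connected projective manifold with nef tangent bundle.*

*i.) $M$ is Fano.*

*ii.) $M\cong G/P$ for a complex semisimple group $G$ and a parabolic subgroup $P$.*

We also use three standard facts on regular holonomic algebraic $D$-modules $\mathcal N$ and their characteristic varieties $\operatorname{Ch}\mathcal N$.

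**(D1)** Let $\iota$ be the inclusion of the complement of a hypersurface with local equation $u$. Every point of $\operatorname{Ch}\iota_*\mathcal N$ is a limit of covectors $\xi_\nu+\sigma_\nu\,d\log u$ with $\xi_\nu\in\operatorname{Ch}\mathcal N$ and $\sigma_\nu\to0$ [10, Theorem 3.2].

**(D2)** The direct images of $\mathcal N$ along $V\times Y\to V$, with $Y$ smooth and projective, are regular holonomic. If $(v;\xi)$ is characteristic for one of them, then $(v,y;\xi,0)\in\operatorname{Ch}\mathcal N$ for some $y$ [19, Proposition 5.4.4].

**(D3)** Let $\mathcal N$ be defined on $V\times\mathbb C^*$. If the symbol of $t\partial_t$ vanishes on $\operatorname{Ch}\mathcal N$, then $t\partial_t$ acts locally finitely on $\mathcal N$ [19, Proposition 5.4.5], [5, Proposition 7.12].

## 3 Convergence and the complexification

### 3.1 Finite generation and regularity

**Lemma 3.1.** *Suppose that $\varepsilon_k^2/\varepsilon_{2k}$ is constant for all large $k$. Then the quantization is regular, and $B_k=d_kB^k$ for a holomorphic section $B$ with $B(x,x)=e^{\Phi(x)}$. Put*
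$$\psi_y(x)=\frac{|B(x,y)|^2}{B(x,x)B(y,y)},\qquad M_y=\{x\in M\mid B(x,y)\neq0\}.$$
*If $F\in\mathcal O(M_y)$, $k\geq1$, and $F\psi_y^k$ is bounded, then*
$$\int_MF\psi_y^k\,d\mu=\frac{F(y)}{d_k}. \tag{3.1}$$

*Proof.* For large $k$ and all $m$ we have $d\log\varepsilon_k=2^{-m}d\log\varepsilon_{2^mk}$. So $\varepsilon_k$ is constant by (2.1), and integration gives $\varepsilon_k=d_k$.

Let $B$ be the quotient of $B_{k+1}/d_{k+1}$ by $B_k/d_k$ for one large $k$. By the identity principle, $B^k=B_k/d_k$ for all large $k$. Hence $B$ is holomorphic, and $0\leq\psi_y\leq1$ by the Cauchy–Schwarz inequality.

For large $k$, a given $F\in\mathcal O(M_y)$ has the form $s/B(\cdot,y)^k$ with $s\in H_k$, and (3.1) is then the reproducing property of $B_k$. Now let $k\geq1$ be arbitrary, with $F\psi_y^k$ bounded. Push the measure $(F-F(y))\psi_y^k\mu$ forward to $[0,1]$ by $\psi_y$. The result has no mass at $0$, and its moments of large order vanish. So it is zero, and
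$$\int F\psi_y^k\,d\mu=c_kF(y),\qquad c_k=\int\psi_y^k\,d\mu .$$
The same moment argument shows that $c_k$ does not depend on $y$.

This identity applies to $F=s/B(\cdot,y)^k$ for every $s\in H_k$. Therefore $B_k=B^k/c_k$, the function $\varepsilon_k$ is constant, and $c_k=1/d_k$. $\square$

In the regular case all $U_k$ equal $U=\{B\neq0\}$, so $\mathcal A=\mathcal O(U)$ is generated by $\mathcal A_1$. The converse also holds.

**Lemma 3.2.** *If $\mathcal A$ is finitely generated, then the quantization is regular.*

*Proof.* For some $m$, all elements of $\mathcal A$ extend to regular functions on $U'=U_1\cap\dots\cap U_m$. The numerators of the $\Pi^{(k)}_{ab}$ have no common zero, so no $B_k$ vanishes on $U'$. Thus $B_k^2/B_{2k}$ is a unit of $\mathcal O(U')$.

Modulo constants, these units form a lattice, embedded in the group of divisors supported outside $U'$. The divisor of a unit $u$ is given by the residues of $d\log u$, and this form is determined by its restriction to the diagonal. So the restricted forms make up a discrete subgroup of a finite dimensional space of one-forms on $M$.

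By (2.1), it follows that $d\log(\varepsilon_k^2/\varepsilon_{2k})=0$ for large $k$. Now apply Lemma 3.1. $\square$

For a regular quantization we have $\psi_y<1$ away from $y$, because $L$ is very ample. The maximum at $y$ is non-degenerate.

**Lemma 3.3.** *For a regular quantization, $y$ is the only critical point of $\psi_y$ in $M_y$. In particular, $M_y$ is contractible.*

*Proof.* Let $x_0\neq y$ be another critical point. Choose frames with $B(x_0,x_0)=B(y,y)=1$, and put
$$F=\frac{B(\cdot,x_0)}{B(\cdot,y)},\qquad u=F^2\psi_y .$$
Then $|u|=\psi_{x_0}$, so (3.1) gives
$$\Big|\int u^k\,d\mu\Big|=\frac{\psi_{x_0}(y)^k}{d_k},$$
which decays exponentially in $k$.

Both $\psi_y$ and $\psi_{x_0}$ are critical at $x_0$. Hence so are $|F|^2$, the holomorphic function $F$, and $u$. Moreover, $|u|$ attains its maximum $1$ only at $x_0$, and the Hessian of $\log u$ there has negative definite real part. Laplace's method gives $|\int u^kd\mu|\sim ck^{-n}$ with $c>0$, a contradiction.

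The last claim follows by Morse theory for the exhaustion $-\log\psi_y$ of $M_y$. $\square$

### 3.2 Convergence on the symbols

For a regular quantization, define a morphism over $M$ by
$$\beta\colon U\to Z,\qquad p_i=\partial_{x_i}\log B(x,y).$$
It satisfies $\beta(x,x)=j(x)$. We will show that each of ii.), iii.), iv.) implies the following condition:
$$\text{the quantization is regular and $\beta$ is an isomorphism.} \tag{$*$}$$

**Proposition 3.4.** *If the quantization is regular and $\mathcal A$ is closed under the Poisson bracket, then $(*)$ holds.*

*Proof.* The Poisson tensor extends to a rational bivector on $U$, given by the inverse of the matrix $(\partial_{x_i}\partial_{y_j}\log B)$. Here the $y_j$ are holomorphic coordinates on $\overline M$. This bivector preserves $\mathcal O(U)$, so it is regular. Hence the matrix is invertible everywhere, and $\beta$ is étale.

The equation $\beta(x,y)=j(x)$ says that $x$ is a critical point of $\psi_y$. By Lemma 3.3, every point of $j(M)$ therefore has exactly one preimage. Since $j(M)$ is Zariski dense, $\beta$ is birational. By Zariski's main theorem it is an open immersion.

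On the fibre over $x$, the map $\beta$ embeds the affine variety $\overline{M_x}\subseteq\overline M$, the conjugate of $M_x$, as an open subset of $\mathbb C^n$. The complement is empty or a hypersurface $\{q=0\}$. In the second case $dq/q$ has a non-zero period, whereas $M_x$ is contractible. So $\beta$ is surjective. $\square$

**Proposition 3.5.** *Suppose that the quantization is regular and that the standard product $(f\star g)(x)$ has positive radius of convergence for all $f,g\in\mathcal A_1$ and $x\in M$. Then $\mathcal A$ is closed under the Poisson bracket.*

*Proof.* Take $f=\Pi_{ab}$ and $g=\Pi_{ce}$, of level one. Put
$$J_x(k)=\int_Mf(y,x)\,g(x,y)\,\psi_x(y)^k\,d\mu(y)=\Pi_{cb}(x)\int_M\Pi_{ae}\,\psi_x^{k-1}\,d\mu .$$
For integers $k\geq1$, the function $x\mapsto J_x(k)$ lies in $\mathcal A$, because $\psi_x(y)=\operatorname{tr}\Pi(x)\Pi(y)$.

Berezin's product at level $k$ is $d_kJ_x(k)$. For a regular quantization, its asymptotic expansion in $z=1/k$ is the standard product $(f\star g)(x)$ [6, 17]. Since $d_k$ is a polynomial for large $k$, the asymptotic series of $J_x$ converges.

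*The function $J_x$ is rational.* Integration over the level sets of $-\log\psi_x$ gives
$$J_x(k)=\int_0^\infty e^{-kt}\rho(t)\,dt .$$
By Lemma 3.3, $\rho$ is real analytic on $(0,\infty)$. By the analytic Morse lemma in dimension $2n$, it is also analytic at $0$.

The asymptotic series of $J_x$ is $\sum_m\rho^{(m)}(0)k^{-m-1}$. Its convergence means that the Taylor series of $\rho$ at $0$ is entire of exponential type. By analyticity, this Taylor series equals $\rho$ on $[0,\infty)$. So $J_x$ equals its asymptotic series when $\operatorname{Re}k$ is large.

On the other hand, $J_x$ extends meromorphically to $\mathbb C$, with poles in $\mathbb Q$ [3]. It is therefore a rational function, vanishing at infinity, whose denominator lies in $\mathbb Q[k]$.

*There is a common denominator.* For non-zero $q\in\mathbb Q[k]$, consider the set of $x$ for which $q(k)J_x(k)$ is a polynomial in $k$ of degree less than $\deg q$. This set is real analytic, since it is defined by the vanishing of finite differences at positive integers. These countably many sets cover $M$, so one of them equals $M$.

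For this $q$, interpolation at integers shows that the coefficients of $q(k)J_x(k)$ lie in $\mathcal A$. Hence $C_r(f,g)\in\mathcal A$ for all $r$. In particular $\{\mathcal A_1,\mathcal A_1\}\subseteq\mathcal A$, and $\mathcal A_1$ generates $\mathcal A$. $\square$

### 3.3 Convergence with one smooth factor

**Proposition 3.6.** *Condition iv.) implies $(*)$.*

*Proof.* Fix $g\in\mathcal A$. The sets
$$\{f\mid \|C_r(f,g)\|_\infty\leq m^{r+1}\text{ for all }r\},\qquad m\in\mathbb N,$$
are closed, convex and symmetric, and they cover $C^\infty(M)$. By Baire's theorem, one of them is a neighbourhood of zero. So all operators $C_r(\cdot,g)$ are continuous in one $C^N$-norm, and hence have order at most $N$.

Work in a chart, and write $R_Gf=f\star G$ for a formal series $G$. Put $D_i=g^{i\bar j}\partial_{\bar j}$. Since $R_{x_i}$ is multiplication by $x_i$, associativity gives
$$[R_G,x_i]=R_{x_i\star G-G\star x_i},\qquad x_i\star G-G\star x_i=zD_iG+\text{higher orders in }z .$$
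All $(N+1)$-fold commutators of $R_g$ with coordinates vanish. Therefore $D^Ig=0$ for $|I|=N+1$.

The $D_i$ commute, their joint kernel consists of the holomorphic functions, and $D_i\partial_l\Phi=\delta_{il}$. By induction on $N$, the function $g$ is a polynomial in the $\partial_l\Phi$ with holomorphic coefficients. So $g$ is the pullback under $j$ of a holomorphic function on $Z$ that is polynomial on the fibres. The local extensions glue by the identity principle.

Apply this to the entries of $\Pi^{(k)}$. By the identity principle, their extensions satisfy the equations of $U_k$. They thus define a holomorphic map $\gamma\colon Z\to U_k\subseteq M\times\overline M$ with $\gamma(j(x))=(x,x)$, and $\gamma$ does not depend on $k$.

The pullbacks under $\gamma$ of $B_k^2/B_{2k}\in\mathcal O(U_{2k})$ and of its inverse, which lies in $\mathcal O(U_k)$, are polynomial on the fibres. So they are constant on the fibres, and hence constant, since $M$ is compact. By Lemma 3.1 the quantization is regular. Finally, $\beta$ and $\gamma$ are mutually inverse by the identity principle. $\square$

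## 4 Differential operators and the tangent bundle

Throughout this section we assume $(*)$. Then $M_x\cong\mathbb C^n$ for every $x$, so $M$ is rational.

Put $q_j=\partial_{y_j}\log B$. By conjugation of $(*)$, the map $w\mapsto q(w,y)$ is injective on $M_y$ for every $y$.

### 4.1 Adjoints of multiplication operators are differential

Fix $x\in M$, and put $X=M_x$ and $Y=\overline{M_x}\subseteq\overline M$. Choose coordinates $w$ on $X\cong\mathbb C^n$ and the conjugate coordinates $y$ on $Y$. Trivialize $L$ over $X$ by $B(\cdot,x)$. Then $B(w,y)$ is a polynomial on $X\times Y$, and we can normalize so that $B(w,x)=B(x,y)=1$.

Let $W=\{B\neq0\}\subseteq X\times Y$, and let $\mathfrak m\subseteq\mathcal O(X)$ be the ideal of $x$. For an indeterminate $s$, consider the $\mathcal O(X)[s]$-module
$$\mathcal G=\mathcal O(W)[s]B^s\Big/\sum_j\partial_{y_j}\big(\mathcal O(W)[s]B^s\big).$$

**Lemma 4.1.** *Every element of $\mathcal G$ is annihilated by $b(s)\mathfrak m^N$ for some $N$ and some non-zero $b\in\mathbb C[s]$.*

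*Proof.* Let $\mathcal N$ be the $D$-module of delta functions along the smooth hypersurface $\{t=B(w,y)\}$ in $X\times Y\times\mathbb C^*$. Its global sections are $\mathcal O(W)[s]B^s$, with $s=-\partial_tt$. Thus $\mathcal G$ is the space of global sections of the degree zero direct image of $\mathcal N$ on $X\times\mathbb C^*$.

We compute this direct image by extending $\mathcal N$ to $X\times\overline M\times\mathbb C^*$ and then projecting. Let $\xi+\tau\,d\log t$ be a characteristic covector of the direct image at $(w,t)$, with $\tau\neq0$. We claim that $w=x$.

By (D2) there is $y\in\overline M$ such that this covector, with zero $y$-component, is characteristic for the extension at $(w,y,t)$. Choose a frame near $y$. In this frame, the boundary of $Y$ has the equation $B(x,\cdot)=0$, and the hypersurface has the equation $t=B(w,y)/B(x,y)$. By (D1), our covector is a limit of covectors
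$$\tau_\nu\big(d\log t-d\log B(w,y)+d\log B(x,y)\big)+\sigma_\nu\,d\log B(x,y)$$
at points $(w_\nu,y_\nu,t_\nu)$ of the hypersurface, with $\tau_\nu\to\tau$ and $\sigma_\nu\to0$.

The $w$-components of these covectors are $-\tau_\nu\,\partial_w\log B(w_\nu,y_\nu)$. So $\beta(w_\nu,y_\nu)$ converges in $Z$. Since $\beta$ is an isomorphism, the limit $(w,y)$ lies in $U$. Then also $B(x,y)=B(w,y)/t\neq0$.

We can now pass to the limit in the $y$-components, which gives $\tau\,(q(x,y)-q(w,y))=0$. Hence $w=x$, as claimed.

By (D3), $s$ acts locally finitely on the localization $\mathcal G[1/m]$ for every $m\in\mathfrak m$. Applying this to finitely many generators of $\mathfrak m$ proves the lemma. $\square$

**Proposition 4.2.** *Let $\sigma_1,\dots,\sigma_{d_l}$ be an orthonormal basis of $H_l$. For all large $k$ there are algebraic differential operators $P_a\colon L^k\to L^{k-l}$ on $M$ with*
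$$\sum_a\sigma_aP_a=\mathrm{id}_{L^k}.$$

*Proof.* Let $T_a\colon H_k\to H_{k-l}$ be the adjoint of multiplication by $\sigma_a$. The reproducing property gives
$$(T_aF)(x)=d_{k-l}\int_MF(w)\,\overline{\sigma_a(w)}\,\frac{B(x,w)^{k-l}}{B(w,w)^k}\,d\mu(w). \tag{4.1}$$
Since $B_l=d_lB^l$, it follows that $\sum_a\sigma_aT_a=c\cdot\mathrm{id}_{H_k}$ with $c=d_{k-l}d_l/d_k$.

Fix $x$ and use the coordinates chosen above. Then (4.1) is a constant multiple of the Lebesgue integral over $\mathbb C^n$ of $F(w)\,G_a(w,\bar w)\,B^{-k}$. Here $G_a\in\mathcal O(W)$ is the product of $\overline{\sigma_a}$ and the density of $\mu$, and does not depend on $k$. Choose $N$ and $b$ as in Lemma 4.1 for the finitely many classes of $G_aB^s$.

The module $\bigoplus_kH^0(M,\mathfrak m_x^NL^k)$ is finitely generated over $\bigoplus_kH_k$. Let $m_1,\dots,m_r$ be homogeneous generators. Then there are $v_{aij}\in\mathcal O(W)[s]$ with
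$$b(s)\,m_iG_aB^s=\sum_j\partial_{y_j}\big(v_{aij}B^s\big). \tag{4.2}$$

Let $F\in H_k$ vanish to order $N$ at $x$. Write $F=\sum_iF_im_i$ with sections $F_i$ of degree at most $k$. On the diagonal of $X\times Y$ we have $B\geq1$ and $|F_i|=O(B^{k/2})$. Moreover, every fixed polynomial in $w,\bar w$ is bounded by a fixed power of $B$, up to a constant. Hence
$$F_iv_{aij}B^{-k}=O(|w|^{-2n})$$
once $k$ exceeds a bound that does not depend on $F$.

Put $s=-k$ in (4.2), multiply by the holomorphic function $F_i$, and integrate over the diagonal. By the divergence theorem, the right-hand side contributes zero. So $(T_aF)(x)=0$ for all large $k$.

Thus for each $x$ there is an integer $m$ such that, for all $k\geq m$, the values $(T_aF)(x)$ depend only on the $m$-jet of $F$ at $x$. One value of $m$ works on a Zariski dense set of points.

Take $k\geq m$ so large that $H_k\otimes\mathcal O_M\to J^m(L^k)$ is surjective. The bundle map $H_k\otimes\mathcal O_M\to L^{k-l}$ given by $T_a/c$ vanishes on the kernel subbundle at a dense set of points, and hence everywhere. So it defines a differential operator $P_a$ of order at most $m$. The operator $\sum_a\sigma_aP_a-\mathrm{id}$ has order at most $m$ and annihilates $H_k$, so it is zero. $\square$

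**Corollary 4.3.** *For large $k$, every local first order differential operator on $L^k$ is locally an $\mathcal O_M$-linear combination of global differential operators on $L^k$.*

*Proof.* Choose $l$ such that $T_M\otimes L^l$ is globally generated and $H^1(M,L^l)=0$. The sheaf of first order operators $L^{k-l}\to L^k$ is an extension of $T_M\otimes L^l$ by $L^l$. It is therefore generated by finitely many global sections $Q_b$.

For a local first order operator $E$ on $L^k$, write $E\circ\sigma_a=\sum_bu_{ab}Q_b$ with regular functions $u_{ab}$. Then $E=\sum_{a,b}u_{ab}Q_bP_a$. $\square$

### 4.2 Nefness

The next proof follows the strategy of [21].

**Proposition 4.4.** *The tangent bundle of $M$ is nef.*

*Proof.* Cover $M$ by finitely many affine charts with étale coordinates and frames of $L^k$. By Corollary 4.3 there are global operators $E_1,\dots,E_r$ on $L^k$ such that on each chart
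$$\partial_i=\sum_ju_{ij}E_j \tag{4.3}$$
with regular functions $u_{ij}$.

Spread these data out over a finitely generated subring of $\mathbb C$, keeping the model smooth and projective and the coordinates étale. Let $M'$ be a geometric closed fibre, over a field $\kappa$ of characteristic $p$. Then (4.3) holds in the sheaf $\mathcal D$ of crystalline differential operators on $L^k$ over $M'$.

The centre of $\mathcal D$ is the sheaf of functions on the Frobenius twist $T$ of $T^*M'$, and $\mathcal D$ is locally free of rank $p^{2n}$ over it [4]. Conjugation by a line bundle does not affect these two facts.

Let $\eta\in T$ be a non-zero covector, and let $\ell\cong\mathbb A^1$ be the line it spans. Suppose that all regular functions on $T$ are constant on $\ell$. The restriction $\mathcal D_\ell$ is a free $\kappa[t]$-module of rank $p^{2n}$. Let $R\subseteq\mathcal D_\ell$ be the unital $\kappa$-algebra generated by the $E_j$.

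Left multiplication by a global section of $\mathcal D$ has a characteristic polynomial with coefficients in $\mathcal O(T)$. So every element of $R$ satisfies a monic equation of degree $p^{2n}$ over $\kappa$. A finitely generated algebra with this property is finite dimensional [18].

Take a chart containing the base point of $\eta$, and let $S\subseteq\mathcal D_\ell$ be the image of its coordinate ring. Then $S$ is finite dimensional, because $p$-th powers restrict to constants. By (4.3) and the Leibniz rule, the span of $SR$ is stable under left multiplication by $S$ and by the $\partial_i$. It contains $1$, so it equals $\mathcal D_\ell$. This is impossible, since $\mathcal D_\ell$ is infinite dimensional over $\kappa$.

Hence for every non-zero $\eta$, some homogeneous function of positive degree on $T$ does not vanish at $\eta$. The tautological bundle $\mathcal O(1)$ on the projectivization of $T$ is therefore nef, and so is $T_{M'}$.

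Finally, ampleness is open in families. Apply this to $\mathcal O(1)+\epsilon A$ on the projectivized cotangent bundle of the model, for a relatively ample $A$ and all rational $\epsilon>0$. It follows that $T_M$ is nef. $\square$

## 5 Homogeneity

It remains to control the metric. We still assume $(*)$, and we identify $U$ with $Z$. Thus $Z$ has a second projection $y\colon Z\to\overline M$, and in local frames
$$\theta+q_j\,dy_j=d\log B. \tag{5.1}$$

Compactify $Z$ to a $\mathbb P^n$-bundle over $M$ by adding a divisor $Z_\infty$. Since $\overline M$ is projective, $y$ extends holomorphically to a general point of $Z_\infty$. Near such a point we use frames and coordinates around its two projections.

**Lemma 5.1.** *At a general point of $Z_\infty$, the functions $q_j$ have at most simple poles.*

*Proof.* Use coordinates $\tau=1/p_1$ and $v_i=p_i/p_1$ for $i\geq2$. Then $\theta=\alpha/\tau$ with $\alpha=dx_1+\sum_{i\geq2}v_i\,dx_i$. The form
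$$\Omega=\tau\,d\theta=d\alpha-\frac{d\tau}{\tau}\wedge\alpha$$
is non-degenerate on the logarithmic tangent bundle $T(-\log Z_\infty)$, and $\Omega(\tau\partial_\tau,\cdot)=-\alpha$. The function $B$ is a unit times a power of $\tau$, so $d\log B$ is a logarithmic one-form.

The logarithmic vector fields that annihilate all $y_j$ form a saturated subsheaf $\mathcal F$ of rank $n$. It is a subbundle near a general point of $Z_\infty$. By (5.1) we have $d\theta=-dq_j\wedge dy_j$, so $\mathcal F$ is Lagrangian for $\Omega$.

Again by (5.1), $\alpha=\tau\,d\log B$ on $\mathcal F$, and this vanishes along $Z_\infty$. Hence $\tau\partial_\tau$ lies in $\mathcal F^\perp=\mathcal F$ along $Z_\infty$. So $\mathcal F$ has a section $\tau\partial_\tau+\tau V$ with $V$ logarithmic.

The vector field $\partial_\tau+V$ is transverse to $Z_\infty$ and annihilates $y$. Since $y$ is a submersion on $Z$, its restriction to $Z_\infty$ is therefore a submersion near our point. Choose logarithmic vector fields $V_j$ with $dy_i(V_j)=\delta_{ij}$. Then (5.1) gives
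$$q_j=d\log B(V_j)-\frac{\alpha(V_j)}{\tau}. \qquad\square$$

**Proposition 5.2.** *Every holomorphic vector field on $M$ is a complex linear combination of Killing fields.*

*Proof.* Let $\mathfrak a\subseteq\mathcal O(Z)$ be the space of functions of degree at most one on the fibres. Locally they have the form $f=a(x)+X^i(x)p_i$. The map $f\mapsto X^i\partial_i$ sends $\mathfrak a$ onto $H^0(M,T_M)$, because $H^1(M,\mathcal O_M)=0$.

For $f\in\mathfrak a$, put $f^*(x,y)=\overline{f(y,x)}$. This is a regular function on $U$ that restricts to $\bar f$ on the diagonal. Locally it is an affine function of the $q_j$, with coefficients holomorphic in $y$. By Lemma 5.1 it has at most a simple pole along $Z_\infty$, so $f^*\in\mathfrak a$. Hence $\mathfrak a$ is spanned by functions that are real on $M$.

For such a function, $g^{i\bar j}\partial_{\bar j}f=X^i$ is holomorphic. Its Hamiltonian vector field therefore preserves both $\omega$ and the complex structure, so it is Killing. Its $(1,0)$-part is a fixed non-zero multiple of $X^i\partial_i$. $\square$

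**Proof of Main Theorem II.** By Lemma 3.2 and Proposition 3.5, ii.) implies iii.). By Lemma 3.2 and Proposition 3.4, iii.) implies $(*)$. By Proposition 3.6, so does iv.).

Under $(*)$, the manifold $M$ is rational, and hence simply connected. Its tangent bundle is nef by Proposition 4.4, so it is Fano by Theorem 2.1 i.). The statement on vector fields is Proposition 5.2. $\square$

**Proof of Main Theorem I.** Assume one of ii.), iii.), iv.). By Main Theorem II and Theorem 2.1 ii.), the group $G=\operatorname{Aut}^0(M)$ is semisimple and acts transitively on $M$.

Let $K\subseteq G$ be the identity component of the group of holomorphic isometries. It is compact, and its Lie algebra spans that of $G$ over $\mathbb C$. So $K$ is a maximal compact subgroup, and it acts transitively by the Iwasawa decomposition. Its momentum map is a symplectic covering of a coadjoint orbit. Such orbits are simply connected, so it is a diffeomorphism. It is an isomorphism of Kähler manifolds, because the invariant Kähler structure of an orbit is unique [9, Section 2.1]. This proves i.).

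Conversely, let $M$ be a coadjoint orbit of $K$. Since $M$ is simply connected, every element of $K$ lifts to $(L,h)$. So the $\varepsilon_k$ are constant, and $\mathcal A$ is finitely generated. The spaces $\mathcal A_k$ are $K$-invariant, so $\mathcal A$ consists of $K$-finite functions.

By Karabegov's construction [16], recalled in [9, Section 2.2], standard Wick multiplication by a $K$-finite function is a finite sum $\sum_jb_j(z)E_j$. Here the $E_j$ are differential operators, and the $b_j$ are rational functions that are regular at $0$. This gives ii.) and iv.), and we have seen that ii.) implies iii.). $\square$
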